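\documentclass[letterpaper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,times}
\usepackage[T1]{fontenc}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\es}{\varnothing}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ex}{\operatorname*{\mathbb{E}}}
\newcommand{\HD}{\mathsf{HD}}
\newcommand{\KL}{\mathsf{KL}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\polylog}{\operatorname{polylog}}
\newcommand{\sgn}{\operatorname{sgn}}
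\newcommand{\pos}{\operatorname{pos}}
\newcommand{\parag}[1]{\medskip\noindent{\bf #1}}

\title{Computational Concentration of Measure:\\ Sharp Distance, Talagrand's Inequality, and Near-Optimal Queries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\cS$ have measure at least $\eps$ in an $n$-dimensional product space. Etesami, Mahloujifar and Mahmoody showed that, with membership queries to $\cS$, a random point can be moved into $\cS$ with probability $1-\delta$ by changing $O(\sqrt{n\ln(1/\eps\delta)})$ coordinates, in time $\poly(n/\eps\delta)$. We strengthen this theorem in three ways.

First, we find the sharp distance. When $\ln(1/\eps\delta)=o(n^{1/3})$, an online algorithm running in time $\poly(n,1/\eps,\ln(1/\delta))$ changes at most
$\lceil \frac{\sqrt n}{2}(\Phi^{-1}(1-\eps)+\Phi^{-1}(1-\delta))+o(1)\rceil$
coordinates, where $\Phi$ is the Gaussian distribution function. Up to the $o(1)$ term, even unbounded offline algorithms need this many. For all $\eps,\delta\le 1/2$ we match the information-theoretic optimum up to a factor $1+o(1)$ and one extra coordinate. The algorithm also applies to random processes.

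Second, we prove an algorithmic version of Talagrand's convex distance inequality, with Talagrand's constants. This answers a question left open by the same authors.

Third, we determine the query complexity up to logarithmic factors. Distance $O(\sqrt{n\ln(1/\eps\delta)})$ can be reached with $\widetilde O(n/\eps)$ expected queries, and every adaptive algorithm needs $\widetilde\Omega(n/\eps)$.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $\mu=\mu_1\times\dots\times\mu_n$ be a product measure and let $\mu(\cS)\ge\eps$. By concentration of measure, all but a $\delta$ fraction of the points lie within Hamming distance $O(\sqrt{n\ln(1/\eps\delta)})$ of $\cS$ \cite{McD89,Tal95}. \emph{Computational} concentration, introduced by Mahloujifar and Mahmoody \cite{MM19}, asks for an efficient algorithm that finds the nearby point, using only samples from $\mu$ and membership queries to $\cS$. The main theorem of Etesami, Mahloujifar and Mahmoody \cite{EMM20} provides one. Their algorithm MUCIO achieves the distance above in time $\poly(n/\eps\delta)$. It is \emph{online}, meaning that it fixes each output coordinate before reading the next input coordinate.

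Two later works are closest to ours. Etesami, Gao, Mahloujifar and Mahmoody \cite{EGMM21} showed that $k$ online changes raise the probability of $\cS$ by $\Omega(\eps k/\sqrt n)$, even when $k=o(\sqrt n)$. For \emph{uniform bits} they obtained the optimal bound, an algorithmic form of Harper's theorem \cite{Har66}. Beigi, Etesami, Mahmoody and Najafi \cite{BEMN25} developed algorithmic optimal transport from product measures, and deduced dimension-free computational concentration for the Gaussian measure under $\ell_2$.

These results leave three questions. What distance can be achieved in a general product space, beyond its order of magnitude? Can one handle coordinate weights that depend on the whole input, as Talagrand's inequality does? How many queries are needed?

\subsection{Our Results}

Throughout, $n\ge2$ and $\eps,\delta\in(0,1/2]$. We write $\Phi$ for the standard Gaussian distribution function and put
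\[
\Lambda=\ln(1/\eps\delta),\qquad \Delta=\Phi^{-1}(1-\eps)+\Phi^{-1}(1-\delta).
\]
Let $k^*=k^*(n,\eps,\delta)$ be the least integer such that, in every $n$-dimensional product space, every set of measure at least $\eps$ is within Hamming distance $k^*$ of a $1-\delta$ fraction of the points. No algorithm can guarantee a distance below $k^*$.

\begin{theorem}[Main result]\label{thm:main}
There is an online algorithm, running in time $\poly(n,1/\eps,\ln(1/\delta))$, with the following guarantee for every product measure $\mu$ and every $\cS$ with $\mu(\cS)\ge\eps$. Given $x\gets\mu$, it changes at most
\begin{equation}\label{eq:budget}
k\le\Big\lceil \tfrac12\sqrt{n+2+\ln(n+2)}\,\big(\Delta+4/n\big)\Big\rceil
\end{equation}
coordinates, and its output is in $\cS$ with probability at least $1-\delta$. Moreover, as $n\to\infty$:
\begin{enumerate}
\item If $\Lambda=o(n^{1/3})$, then both $k$ and $k^*$ are of the form $\lceil \frac{\sqrt n}{2}\Delta+o(1)\rceil$.
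\item Uniformly over all $\eps$ and $\delta$, we have $k\le(1+o(1))k^*+1$.
\end{enumerate}
\end{theorem}

Part 1 covers all inverse-polynomial $\eps$ and $\delta$. In that range, requiring the algorithm to be efficient and online costs at most one coordinate in the worst case. The running time also depends only polylogarithmically on $1/\delta$.

The existential problem has a long history. Talagrand \cite[Section 2.2]{Tal95} obtained the leading constant for small $\eps$ and $\delta$. Harper \cite{Har99} studied the exact vertex-isoperimetric problem over large alphabets. Large-deviation exponents are determined in \cite{ABS98,Yu22}. Our contribution is to attain the sharp bounds efficiently.

\subsubsection{Extensions}

\parag{Random processes, weights, and coin tossing.} Theorem \ref{thm:process} extends the bound \eqref{eq:budget} to random processes and weighted Hamming distance, the full setting of \cite{EMM20}. Consider any $n$-message coin-tossing protocol, with messages of any length, that outputs $1$ with constant probability $\eps$. An efficient adversary who may replace $k\geq 1$ messages after seeing them can raise this probability to
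\[
\Phi\big(\Phi^{-1}(\eps)+(2-o(1))k/\sqrt n\big)-1/\poly(n).
\]
For a fair protocol and $k=o(\sqrt n)$, the bias is $(\sqrt{2/\pi}-o(1))k/\sqrt n$, which matches the majority protocol. The bound of \cite{EGMM21} for general messages is tight only up to a constant factor, and only for constant $\eps$.

\parag{Talagrand's inequality.} For $\alpha\in\R_{\ge0}^n$ let $\HD_\alpha(x,y)=\sum_{i:x_i\ne y_i}\alpha_i$. Talagrand's convex distance inequality \cite{Tal95} allows $\alpha$ to depend arbitrarily on $x$. MUCIO allows $\alpha_i$ to depend only on $x_1,\dots,x_{i-1}$, and \cite{EMM20} left open whether the full inequality has an algorithmic version. It does, and the algorithm need not know $\alpha$.

\begin{theorem}[Algorithmic convex distance inequality]\label{thm:tal}
There is an algorithm, running in time $\poly(n,1/\eps,\ln(1/\delta))$, that does the following for every product measure $\mu$ and every $\cS$ with $\mu(\cS)\ge\eps$. Given $x\gets\mu$, with probability at least $1-\delta$ it outputs a list $\cL\subseteq\cS$ such that, for all $\alpha\in\R^n_{\ge0}$ simultaneously,
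\[
\min_{y\in\cL}\HD_\alpha(x,y)\le\|\alpha\|_2\Big(\sqrt{2\ln(1/\eps)}+\sqrt{2\ln(1/\delta)}+1/n\Big).
\]
\end{theorem}

Apart from the term $1/n$, this is Talagrand's existential bound \cite[Section 4.2]{Tal95}. The factor in parentheses is optimal up to an additive constant (Remark \ref{rem:tal}).

\parag{Query complexity.} With the unoptimized parameters of \cite{EMM20}, MUCIO makes more than $n^{10}$ queries. The lower bounds in that paper concern non-adaptive algorithms and algorithms that query only near $x$. (See \cite{GU20} for query lower bounds against particular classifiers.) We prove nearly matching bounds for unrestricted algorithms.

\begin{theorem}[Query complexity]\label{thm:query}
There is an algorithm that, for every product measure $\mu$ and every $\cS$ with $\mu(\cS)\ge\eps$, maps $x\gets\mu$ with probability at least $1-\delta$ to a point of $\cS$ at Hamming distance $O(\sqrt{n\Lambda})$. It makes $(n/\eps)\polylog(n/\eps\delta)$ membership queries in expectation.

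Conversely, for $\delta=1/4$ and $e^{-\sqrt n}\le\eps\le1/8$, every algorithm with this distance guarantee makes $\Omega\big(n/(\eps\ln(1/\eps)\ln^3n)\big)$ expected queries on some subset of the uniform cube.
\end{theorem}

The three theorems use different algorithms. The one in Theorem \ref{thm:query} is offline, and its distance is optimal only in order of magnitude. We do not know whether the distance of Theorem \ref{thm:main} can be reached with $\widetilde O(n/\eps)$ queries.

\subsubsection{Polynomial-time Attacks on Robust Learning}

As in \cite{MDM19,MM19,EMM20}, one may take $\cS$ to be the set of training sets on which a learner outputs a hypothesis with some efficiently testable bad property. If this has probability at least $\eps$, Theorem \ref{thm:main} gives an efficient poisoning attack that replaces about $\frac{\sqrt n}2\Delta$ of the $n$ examples. By Theorem \ref{thm:tal}, the price of replacing an example may even depend on the whole training set. If $\cS$ is instead the error region of a classifier over a product distribution, Theorem \ref{thm:query} gives a black-box evasion attack with $\widetilde O(n/\eps)$ queries.

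\subsection{Technical Overview}

\parag{Measuring influence on the Gaussian scale.} Let $p$ be the conditional probability of ending in $\cS$, given the coordinates fixed so far. The attack of \cite{MM19} changes a coordinate when this improves $p$ by a threshold, and MUCIO does the same with $\ln p$. We use $\Phi^{-1}(p)$, with a threshold $c\approx2/\sqrt{m}$ when $m$ coordinates remain. If $k$ changes are still available, our potential is $\Phi(\Phi^{-1}(p)+ck)$. A one-dimensional inequality for Gaussian mixtures shows that it is a submartingale. Coordinate-by-coordinate induction toward the Gaussian profile goes back to Bobkov \cite{Bob97}.

\parag{Removing the estimation error.} This potential is very sensitive to errors in small values of $p$. We therefore subtract from each estimate a margin proportional to the number of remaining coordinates. The lowered estimates satisfy \emph{exactly} the one inequality that the analysis uses. We call such a system of estimates a \emph{guide}.

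\parag{Randomized tampering.} For Theorem \ref{thm:tal}, we change a coordinate with probability proportional to the gain in $\ln p$. The analysis is Talagrand's induction, with one substitution. He uses the projection of $\cS$, for which we have no membership test, and we use a good section supplied by the guide. Reading the convex distance as a vector of disagreement probabilities is due to Marton \cite{Mar96}.

\parag{Few queries.} For Theorem \ref{thm:query} we reduce to the cube, and view the cube as the signs of a Gaussian vector. We steer this vector into the set with a discretized F\"ollmer drift \cite{Fol85,Leh13}. One batch of $\widetilde O(n)$ samples from the set estimates all $n$ coordinates of the drift, and hypercontractivity shows that polylogarithmically many batches suffice. For the lower bound we use a sparse random subset of a hidden, slightly blurred half-space. Each query reveals only $\widetilde O(\eps/n)$ information about each coordinate of its normal vector.

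\section{Preliminaries}\label{sec:prelim}

\parag{Notation and model.} Input distributions have finite support. Oracle calls, operations on real numbers (including $\exp$, $\ln$, $\Phi$ and $\Phi^{-1}$), and uniform or Gaussian samples have unit cost. We write $\phi=\Phi'$, and $\KL(q\|\theta)$ for the relative entropy between Bernoulli distributions.

\parag{Online tampering.} We use the model of \cite{EMM20}. Let $\bw=(\bw_1,\dots,\bw_n)$ be a random process and $f$ a Boolean function on its support. For a prefix $v$ of length $|v|<n$, let $\bw[v]$ be the conditional law of the next block. Let $\hat f(v)$ be the conditional expectation of $f$ given $v$. The algorithm can evaluate $f$ and sample from any $\bw[v]$. In round $i$, with finalized prefix $v$, it receives $u\gets\bw[v]$. It either keeps $u$, or pays $\alpha_i$ and replaces $u$ by another block in the support of $\bw[v]$. When $\bw$ is a product, the received blocks form a sample $x\gets\mu$, and $f$ is the indicator of $\cS$.

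\begin{definition}[Guide]
A \emph{guide} is a pair $(g,m)$. The function $g$ maps prefixes to $[0,1]$ and equals $f$ on complete sequences. The function $m$ maps each proper prefix $v$ to a block in the support of $\bw[v]$. Writing $g^*(v)=g(v,m(v))$, we require
\begin{equation}\label{eq:guide}
\Ex_{u\gets\bw[v]}\min\{g(v,u),g^*(v)\}\ge g(v)\qquad\text{for every proper prefix }v.
\end{equation}
\end{definition}

The next lemma is the one-dimensional case of a theorem of Mikulincer and Shenfeld \cite[Theorem 2]{MS22}. We include a proof.

\begin{lemma}\label{lem:mix}
If $Z$ takes values in an interval of length $\ell$ and $t\ge0$, then
\[
\Phi^{-1}\big(\Ex\Phi(Z+t)\big)\ge\Phi^{-1}\big(\Ex\Phi(Z)\big)+te^{-\ell^2/8}.
\]
\end{lemma}
\begin{proof}
By differentiating in $t$, it suffices to show, for every such $Z$, that $\Ex\phi(Z)\ge e^{-\ell^2/8}\phi(z)$, where $\Phi(z)=\Ex\Phi(Z)$. For $\tau\in[0,1]$ define $x(\tau)$ by $\Ex\Phi(x(\tau)+\tau Z)=\Phi(z)$. Then $x(0)=z$ and $x(1)=0$. Let $D(\tau)=\Ex\phi(x+\tau Z)$, and let $\langle\cdot\rangle$ denote expectation with weight $\phi(x+\tau Z)/D$. Differentiating the definition of $x$ gives $x'=-\langle Z\rangle$. Hence
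\[
(\ln D)'=-\big\langle(x+\tau Z)(x'+Z)\big\rangle=-\tau\big(\langle Z^2\rangle-\langle Z\rangle^2\big)\ge-\tau\ell^2/4 .
\]
Integrate over $[0,1]$.
\end{proof}

\parag{Standard inequalities.} Let $U_\rho\psi(y)=\Ex\psi(\rho y+\sqrt{1-\rho^2}\,w)$, with $w$ a standard Gaussian vector. Let $\psi^{=k}$ be the degree-$k$ Hermite component of $\psi$, so that $U_\rho\psi=\sum_k\rho^k\psi^{=k}$. Gaussian hypercontractivity \cite[Chapter 11]{OD14}, applied from $p$ to $2$ and from $2$ to $q$, gives
\begin{equation}\label{eq:hyper}
\|\psi^{=k}\|_q\le\Big(\frac{q-1}{p-1}\Big)^{k/2}\|\psi\|_p\qquad(1<p\le2\le q).
\end{equation}
Burkholder's inequality \cite{Bur88} implies that martingale differences $Y_j$ satisfy
\begin{equation}\label{eq:burk}
\Big\|\sum_jY_j\Big\|_q\le q\Big(\sum_j\|Y_j\|_q^2\Big)^{1/2}\qquad(q\ge2).
\end{equation}
Carter and Pollard \cite[Inequality (5)]{CP04} proved that, for $B\sim\mathrm{Bin}(m,1/2)$ and $0\le j<m$,
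\begin{equation}\label{eq:cp}
\Phi^{-1}(\Pr[B\le j])=\frac{2j+1-m}{\sqrt m}+O\Big(\frac{\ln m}{m}+\frac{|j-m/2|^3}{m^{5/2}}\Big).
\end{equation}

\section{Sharp Computational Concentration for Hamming Distance}

We first prove the following general form of \eqref{eq:budget}. Put $s(t)=t+\ln t$.

\begin{theorem}\label{thm:process}
Let $\alpha\in[0,1]^n$, $k\ge0$, $0<\gamma<\eps$ and $0<\xi\le1/2$. There is an online tampering algorithm, running in time $\poly(n,1/\gamma,\ln(1/\xi))$, such that for every $\bw$ and $f$ with $\Pr[f(\bw)=1]\ge\eps$:
\begin{enumerate}
\item It always pays less than $k+1$. If $k$ is an integer and all weights are $1$, it pays at most $k$.
\item The tampered sequence satisfies $f=1$ with probability at least
\[
\Phi\bigg(\Phi^{-1}(\eps-\gamma)+\frac{2k}{\sqrt{s(2+\|\alpha\|_2^2)}}\bigg)-\xi .
\]
\end{enumerate}
\end{theorem}

Arbitrary nonnegative weights are handled by dividing by the largest one.

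\subsection{Proof Using a Promised Guide}

For $0\le i\le n$ define $c_i=2\big/\sqrt{s(2+\sum_{j>i}\alpha_j^2)}$.

\begin{claim}\label{clm:c}
We have $c_{i-1}\le c_i\exp(-c_i^2\alpha_i^2/8)$.
\end{claim}
\begin{proof}
The claim says that $s(t)e^{a/s(t)}\le s(t+a)$, for $t=2+\sum_{j>i}\alpha_j^2\ge2$ and $a=\alpha_i^2\le1$. Since $e^y\le1+y+0.6y^2$ on $[0,1/2]$, the left side is at most $s(t)+a+0.6a/t$. The right side is $s(t)+a+\ln(1+a/t)\ge s(t)+a+a/(t+1)$. Finally, $0.6/t\le1/(t+1)$.
\end{proof}

\begin{construction}[Tampering on the Gaussian scale]\label{con:probit}
Fix a guide and write $z(\cdot)=\Phi^{-1}(g(\cdot))\in[-\infty,\infty]$. Start with $k_0=k$. In round $i$, with prefix $v$ and received block $u$, let $z^*=\Phi^{-1}(g^*(v))$.
\begin{enumerate}
\item (Case 1) If $k_{i-1}>0$ and $z(v,u)<z^*-c_i\alpha_i$, output $m(v)$ and set $k_i=k_{i-1}-\alpha_i$.
\item (Case 2) Otherwise, output $u$ and set $k_i=k_{i-1}$.
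\end{enumerate}
\end{construction}

\begin{claim}\label{clm:sub}
Let $v_{\le i}$ be the prefix after round $i$. Then $\Psi_i=\Phi\big(z(v_{\le i})+c_i\max\{k_i,0\}\big)$ is a submartingale. Consequently, the output satisfies $f=1$ with probability at least $\Phi(z(\es)+c_0k)$.
\end{claim}
\begin{proof}
Condition on the first $i-1$ rounds. If $k_{i-1}\le0$, then $\Ex\Psi_i=\Ex g(v,u)\ge g(v)=\Psi_{i-1}$ by \eqref{eq:guide}. So suppose $k_{i-1}>0$. If $z^*=\infty$, then $\Psi_i=1$. If $z^*=-\infty$, then $g(v)=0$ and $\Psi_{i-1}=0$.

Otherwise, let $Z$ be $z(v,u)$ clipped to the interval $[z^*-c_i\alpha_i,z^*]$. In both cases of the construction, $\Psi_i\ge\Phi(Z+c_ik_{i-1})$. Also $\Phi(Z)\ge\min\{g(v,u),g^*(v)\}$, so $\Ex\Phi(Z)\ge g(v)$. Lemma \ref{lem:mix} and Claim \ref{clm:c} give
\[
\Ex\Psi_i\ge\Phi\big(z(v)+c_ik_{i-1}e^{-c_i^2\alpha_i^2/8}\big)\ge\Phi\big(z(v)+c_{i-1}k_{i-1}\big)=\Psi_{i-1}.
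\]
After the last round $z=\pm\infty$, so $\Psi_n$ is the value of $f$ on the output.
\end{proof}

\subsection{Implementing the Guide}

\begin{lemma}\label{lem:guide}
For $\gamma,\xi\in(0,1/2]$ there is a random guide that always satisfies $g(\es)\ge\hat f(\es)-\gamma$ and can be simulated as follows. An oracle procedure answers any $3n$ adaptive queries to $g$ and $m$ in time $\poly(n,1/\gamma,\ln(1/\xi))$, and all its answers are correct with probability at least $1-\xi$.
\end{lemma}
\begin{proof}
Let $\eta=\gamma/4n$ and $t=\lceil C\eta^{-2}\ln(n/\gamma\xi)\rceil$, for a large constant $C$. Independently for each prefix $v$, let $\tilde f(v)$ be the average of $f$ over $t$ random continuations of $v$. If this is farther than $\eta$ from $\hat f(v)$, \emph{repair} it by setting $\tilde f(v)=\hat f(v)$. Define
\[
g(v)=\max\{0,\ \tilde f(v)-3\eta(n-|v|)\}.
\]
Next, for each proper prefix $v$ draw $t$ independent candidates from $\bw[v]$. Let $m(v)$ be the first candidate that maximizes $g(v,\cdot)$ among them. If $\Pr_u[g(v,u)>g(v,m(v))]>\eta$, \emph{repair} $m(v)$ by replacing it with a maximizer over the whole support.

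Clearly $g=f$ on complete sequences, and $g(\es)\ge\hat f(\es)-4n\eta$. Moreover,
\begin{align*}
\Ex_u\min\{g(v,u),g^*(v)\}&\ge\Ex_ug(v,u)-\eta\\
&\ge\hat f(v)-2\eta-3\eta(n-|v|-1)\ \ge\ \tilde f(v)-3\eta(n-|v|).
\end{align*}
The left side is also nonnegative, so \eqref{eq:guide} holds.

The procedure draws the samples when they are first needed, stores them, and performs no repairs. It consults at most $3n(t+1)$ averages and $3n$ candidate lists, and it is correct unless one of these needs repair. By Hoeffding's inequality, a newly consulted average needs repair with probability at most $2e^{-2\eta^2t}$. Given the entire function $g$ and the history, a new list needs repair with probability at most $(1-\eta)^t$. A union bound finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:process}]
Run Construction \ref{con:probit} with the simulated guide, making three queries per round. Part 1 holds because it tampers only while $k_{i-1}>0$. Part 2 follows by applying Claim \ref{clm:sub} to each value of the random guide.
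\end{proof}

Exact real arithmetic is not essential here. One can instead pick the allowed option with the larger $\Psi_i$, computed to within $\xi/n$, and lose a further $O(\xi)$ in the success probability.

\parag{Proof of the bound \eqref{eq:budget}.} Take unit weights, $\gamma=\eps/n$ and $\xi=\delta/n$. For $z\le0$ we have $\Phi(z)/\phi(z)\le\sqrt{\pi/2}$. Hence, for $p\le1/2$,
\[
\Phi^{-1}(p)-\Phi^{-1}(p-p/n)\le\sqrt{\pi/2}\,\ln\frac n{n-1}\le\frac2n .
\]
Apply this with $p=\eps$ and $p=\delta$. It shows that the success probability in Theorem \ref{thm:process} is at least $1-\delta$ as soon as $2k/\sqrt{s(n+2)}\ge\Delta+4/n$. \qed

\subsection{A Matching Lower Bound}

\begin{claim}\label{clm:lower}
If $\Lambda\le n^{1/3}$, then $k^*\ge\frac{\sqrt n}2\Delta-O\big((\ln n+\Lambda^{3/2})/\sqrt n\big)$.
\end{claim}
\begin{proof}
We may assume $n$ is large. Take $m=n-1$ uniform bits, with sum $B$, and one more bit of mean $\theta$. Let $X$ be the sum of all $n$ bits and $z_l=\Phi^{-1}(\Pr[B\le l])$. Then
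\[
\Pr[X\le l]=(1-\theta)\Phi(z_l)+\theta\Phi(z_{l-1}).
\]
Choose $j$ and $\theta\in[0,1)$ so that $\cS=\{X\le j\}$ has measure exactly $\eps$. Let $k\ge0$ be least with $\Pr[X\le j+k]\ge1-\delta$. Then $k^*\ge k$. By Hoeffding's inequality, both $j$ and $j+k$ are within $O(\sqrt{n\Lambda})$ of $n/2$.

Put $E=(\ln n+\Lambda^{3/2})/n=O(n^{-1/2})$. For $l$ in this range, \eqref{eq:cp} gives $z_l=(2l+1-m)/\sqrt m+O(E)$. In particular $|z_l|=O(\sqrt\Lambda)$ and $z_l-z_{l-1}=O(n^{-1/2})$, so $\phi$ varies by a bounded factor on $[z_{l-1},z_l]$. The second derivative of $\Phi^{-1}$ at $\Phi(z)$ is $z/\phi(z)^2$. Therefore
\[
\Phi^{-1}(\Pr[X\le l])=(1-\theta)z_l+\theta z_{l-1}+O(\sqrt\Lambda/n)=\frac{2l+1-m-2\theta}{\sqrt m}+O(E).
\]
Subtracting the case $l=j$ from the case $l=j+k$ gives $\Delta\le2k/\sqrt m+O(E)$. The claim follows because $\Delta=O(\sqrt\Lambda)$ and $\sqrt m=\sqrt n-O(n^{-1/2})$.
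\end{proof}

When $\Lambda=o(n^{1/3})$, the right side of \eqref{eq:budget} is $\lceil\frac{\sqrt n}2\Delta+o(1)\rceil$. Together with Claim \ref{clm:lower}, this proves Part 1 of Theorem \ref{thm:main}.

\subsection{The Large-Deviation Range}

For very small $\eps\delta$ we return to the multiplicative scale of MUCIO. We run it on a guide and analyze it with the exponential moments of \cite[Section 2.2]{Tal95}. Define
\[
\kappa=\max\big\{q-q':\ \theta,q,q'\in[0,1],\ \ n\KL(q'\|\theta)\le\ln(1/\eps),\ \ n\KL(q\|\theta)\le\ln(1/\delta)\big\}.
\]

\begin{claim}\label{clm:ld}
There is an online algorithm, running in time $\poly(n,1/\eps,\ln(1/\delta))$, that succeeds with probability $1-\delta$ using at most $n\kappa+O(1)$ changes. Also, $k^*\ge n\kappa-O(\sqrt{n\ln n})$.
\end{claim}
\begin{proof}
For $a,b>0$ let
\begin{align*}
M(a,b)&=\max_{\theta,q,q'}\big\{q-q'-a\KL(q'\|\theta)-b\KL(q\|\theta)\big\}\\
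&=\max_\theta\big\{a\ln(1-\theta+\theta e^{-1/a})+b\ln(1-\theta+\theta e^{1/b})\big\}.
\end{align*}
This is nonnegative, and nonincreasing in $a$ and $b$. Relative entropy is jointly convex, and $\theta=q=q'=1/2$ is strictly feasible. So Lagrange duality gives
\begin{equation}\label{eq:dual}
n\kappa=\inf_{a,b>0}\big\{nM(a,b)+a\ln(1/\eps)+b\ln(1/\delta)\big\}.
\end{equation}
Near-minimizers have $a,b=O(n)$, and rounding them up to multiples of $1/\Lambda$ costs at most $1$. Thus a grid search finds $a,b$ within $O(1)$ of the infimum. Each evaluation of $M$ is a one-dimensional concave maximization.

Fix a guide with $g(\es)\ge\eps'=\eps-\eps/n$. Replace $u$ by $m(v)$ exactly when $g(v,u)<e^{-1/a}g^*(v)$. Then $g$ stays positive, so the output lies in $\cS$. Let $K_i$ count the changes in the first $i$ rounds and put $W_i=e^{K_i/b}g(v_{\le i})^{-a/b}$.

In round $i$, let $r$ be $g(v,u)/g^*(v)$ clipped to $[e^{-1/a},1]$. Then $W_i\le e^{K_{i-1}/b}(rg^*(v))^{-a/b}$. Write $\Ex r=1-\theta+\theta e^{-1/a}$. Convexity and \eqref{eq:guide} give
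\[
\Ex r^{-a/b}\le1-\theta+\theta e^{1/b}\le e^{M/b}(\Ex r)^{-a/b}\le e^{M/b}\big(g(v)/g^*(v)\big)^{-a/b}.
\]
Hence $\Ex e^{K_n/b}=\Ex W_n\le e^{nM/b}(\eps')^{-a/b}$. By Markov's inequality, $K_n\le nM+a\ln(1/\eps')+b\ln(1/\delta')$ except with probability $\delta'=\delta-\delta/n$. This bound is at most $1+2/n$ times the expression in \eqref{eq:dual}, so it is at most $n\kappa+O(1)$. The algorithm uses Lemma \ref{lem:guide} with $\gamma=\eps/n$ and $\xi=\delta/n$, and never exceeds this number of changes.

For the lower bound, take an optimizer with $q'\le\theta\le q$, and let $B$ be the sum of $n$ independent bits of mean $\theta$. We may assume $0<\theta<1$, since otherwise $\kappa=0$. Put $\tau=\sqrt{n\ln(n+1)}$ and $j=\lceil nq'+\tau\rceil$.

Suppose $j\le n\theta$. The second derivative of $\KL(\cdot\|\theta)$ is at least $4$, so $n\KL(j/n\|\theta)\le\ln(1/\eps)-2\ln(n+1)$. The standard bound $\Pr[B=j]\ge e^{-n\KL(j/n\|\theta)}/(n+1)$ then gives $\Pr[B=j]>\eps$. If instead $j>n\theta$, Chebyshev's inequality gives $\Pr[B\le j+\sqrt n]\ge3/4$. In both cases the set $\{B\le j+\sqrt n\}$ has measure greater than $\eps$. Symmetrically, $\{B\ge\lfloor nq-\tau\rfloor-\sqrt n\}$ has measure greater than $\delta$. The distance between these sets is at least $n\kappa-O(\tau)$.
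\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}, Part 2]
Use whichever of the two algorithms has the smaller budget. If $\Lambda\le n^{1/4}$, Part 1 gives $k\le k^*+1$ for large $n$. Otherwise, taking $\theta=1/2$ and using $\KL(q\|1/2)\le4(q-1/2)^2$ shows that $n\kappa=\Omega(n^{5/8})$. Claim \ref{clm:ld} then gives $k\le(1+o(1))k^*$.
\end{proof}

\section{An Algorithmic Convex Distance Inequality}

For a randomized algorithm mapping $x$ to $y$, let $p(x)\in[0,1]^n$ be the vector with entries $p_i(x)=\Pr[y_i\ne x_i\mid x]$. By Cauchy--Schwarz, $\Ex[\HD_\alpha(x,y)\mid x]\le\|\alpha\|_2\|p(x)\|_2$ for every $\alpha$, however it depends on $x$.

\begin{theorem}\label{thm:moment}
Let $\beta>0$, $c=\frac{\beta}{2(1+\beta)}$, $0<\gamma<\eps$ and $0<\xi\le1/2$. There is an online algorithm, running in time $\poly(n,1/\gamma,\ln(1/\xi))$, such that the following holds whenever $\mu$ is a product measure and $\mu(\cS)\ge\eps$. For each $x$ in the support, the output lies in $\cS$ with probability at least $1-\xi$, and
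\[
\Ex_{x\gets\mu}\exp\big(c\|p(x)\|_2^2\big)\le e^{2n\xi}(\eps-\gamma)^{-\beta}.
\]
\end{theorem}

For $\beta=1$ this is the algorithmic form of Talagrand's inequality $\Ex\exp(d_T(x,\cS)^2/4)\le1/\mu(\cS)$, where $d_T$ is the convex distance.

\begin{construction}[Randomized tampering]\label{con:rand}
Fix a guide with $g(\es)>0$. Given the prefix $v$ and the next input coordinate $u$, put $r=\min\{1,g(v,u)/g^*(v)\}$. Output $m(v)$ with probability $\pi=\min\{1,(1+\beta)\ln(1/r)\}$, and output $u$ otherwise.
\end{construction}

If $g(v)>0$ then $g^*(v)>0$, and a block with $g(v,u)=0$ is always replaced. So $g$ stays positive and the output lies in $\cS$. The next claim is a quadratic form of Talagrand's one-coordinate inequality. We use the convention $0^0=1$.

\begin{claim}\label{clm:scalar}
For all $r\in[0,1]$ we have $e^{c\pi^2}r^{-\beta(1-\pi)}\le1+\beta-\beta r$.
\end{claim}
\begin{proof}
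Write $r=e^{-t}$ and $\psi(t)=\ln(1+\beta-\beta e^{-t})$. Then $\psi(0)=0$, $\psi'(0)=\beta$ and $0<\psi'\le\beta$. Also $\psi''=-\psi'(1+\psi')\ge-\beta(1+\beta)$. So $\psi(t)\ge\beta t-\beta(1+\beta)t^2/2$. For $t\le1/(1+\beta)$, this lower bound equals the logarithm of the left side of the claim. For larger $t$, the left side is constant and $\psi$ increases.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:moment}]
First fix a guide. For a prefix $v$ with $g(v)>0$, let $p^v$ be the vector of probabilities with which the construction, started at $v$, tampers in each remaining round. It is a function of the remaining input coordinates. We show by backward induction on $|v|$ that
\begin{equation}\label{eq:ind}
\Ex\exp(c\|p^v\|_2^2)\le g(v)^{-\beta}.
\end{equation}
For a complete sequence both sides equal $1$. Otherwise, fix the next input coordinate $u$. Then
\[
p^v=\big(\pi,\ (1-\pi)p^{(v,u)}+\pi p^{(v,m(v))}\big),
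\]
where a term with coefficient zero is omitted. By convexity,
\[
\|p^v\|_2^2\le\pi^2+(1-\pi)\|p^{(v,u)}\|_2^2+\pi\|p^{(v,m(v))}\|_2^2 .
\]
The later input coordinates have the same law in both branches, because $\mu$ is a product. H\"older's inequality, the induction hypothesis and Claim \ref{clm:scalar} give
\[
\Ex\big[\exp(c\|p^v\|_2^2)\mid u\big]\le e^{c\pi^2}g(v,u)^{-\beta(1-\pi)}g^*(v)^{-\beta\pi}\le g^*(v)^{-\beta}(1+\beta-\beta r).
\]
Now average over $u$. We have $1+\beta-\beta\Ex r\le(\Ex r)^{-\beta}$ by convexity, and $\Ex r\ge g(v)/g^*(v)$ by \eqref{eq:guide}. This proves \eqref{eq:ind}.

The algorithm runs the construction on the simulated guide of Lemma \ref{lem:guide}. If a simulation error leaves $r$ undefined, it keeps $u$. Let $\bar p(x)$ be the average of $p^\es(x)$ over the random guide, which is independent of $x$. By Jensen's inequality, $\Ex\exp(c\|\bar p(x)\|_2^2)\le(\eps-\gamma)^{-\beta}$. For each $x$ the simulation errs with probability at most $\xi$. Hence $p_i\le\bar p_i+\xi$, and so $\|p\|_2^2\le\|\bar p\|_2^2+3n\xi$. Since $c\le1/2$, the theorem follows.
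\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tal}]
Put $\tau=1/(100n^2)$, $A=\ln(1/\eps)+\tau$ and $B=\ln(1/\delta)+2\tau$. Apply Theorem \ref{thm:moment} with $\beta=\sqrt{B/A}$, $\gamma=\eps(1-e^{-\tau})$ and $\xi\le\tau/2n$. By Markov's inequality, except with probability $\delta e^{-\tau}$ over $x$,
\[
\|p(x)\|_2\le\sqrt{(\beta A+B)/c}=\sqrt{2A}+\sqrt{2B}\le\sqrt{2\ln(1/\eps)}+\sqrt{2\ln(1/\delta)}+\frac1{2n}.
\]
Let $\cL$ list the outputs of $t=O(n^3\ln(n/\delta))$ independent runs on $x$. Let $\tilde p_i$ be the fraction of them that differ from $x$ in coordinate $i$. Choose $\xi$ small enough that also $t\xi\le\delta\tau/4$. By Hoeffding's inequality and a union bound, except with probability $\delta(1-e^{-\tau})$ we have $\cL\subseteq\cS$ and $\|\tilde p-p(x)\|_2\le1/2n$. For every $\alpha$, the average of $\HD_\alpha(x,y)$ over $y\in\cL$ is $\langle\alpha,\tilde p\rangle\le\|\alpha\|_2\|\tilde p\|_2$.
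\end{proof}

\begin{remark}[Tightness]\label{rem:tal}
Fix $\eps$ and $\delta$. Take independent bits of mean $n^{-1/2}$, the smallest set $\cS=\{y:\sum y_i\le j\}$ of measure at least $\eps$, and $\alpha=x$. Every $y\in\cS$ has $\HD_\alpha(x,y)\ge\sum x_i-j$, while $\|\alpha\|_2^2=\sum x_i$. By the central limit theorem, the factor in Theorem \ref{thm:tal} must be at least $\Delta-o(1)$ as $n\to\infty$. Finally, $\Delta\ge\sqrt{2\ln(1/\eps)}+\sqrt{2\ln(1/\delta)}-O(1)$.
\end{remark}

\section{Computational Concentration with Nearly Linear Queries}

This section proves the upper bound in Theorem \ref{thm:query}. It suffices to achieve failure probability $O(\delta)$ and then rescale $\delta$. Here $|\cdot|$ denotes the Euclidean norm of a vector, and $w$ is a standard Gaussian vector in $\R^n$.

\subsection{Reduction to the Cube}\label{sec:cube}

Given $x$, draw $z\gets(\mu\mid\cS)$ by rejection sampling, and draw a uniform $\sigma\in\{\pm1\}^n$. Define $a_i^{\sigma_i}=z_i$ and $a_i^{-\sigma_i}=x_i$. For $t\in\{\pm1\}^n$ write $a^t=(a_1^{t_1},\dots,a_n^{t_n})$. Let $\cT=\{t:a^t\in\cS\}$, and let $\eps_\cT>0$ be its density. One query to $\cS$ decides membership in $\cT$.

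The pair $(a,\sigma)$ has the law of two independent samples from $\mu$ and an independent uniform sign vector, conditioned on $a^\sigma\in\cS$. Thus, given $a$, the vector $\sigma$ is uniform on $\cT$. The law of $a$ has density $\eps_\cT/\mu(\cS)$ with respect to $\mu\times\mu$, so
\begin{equation}\label{eq:epsT}
\Ex[1/\eps_\cT]\le1/\eps,\qquad\Pr[\eps_\cT<\eps\delta]\le\delta .
\end{equation}
Since $x=a^{-\sigma}$, it is enough to find $\sigma'\in\cT$ close to $-\sigma$ and output $a^{\sigma'}$.

\subsection{Two Gaussian Walks}

Fix $\cT$ with $\eps_\cT\ge\eps\delta$. For a large constant $C$, set
\[
L=\lceil C\ln(n/\eps\delta)\rceil,\qquad h=L^{-8},\qquad R=L^9,\qquad N=nL^9 .
\]
Let $\lambda_j=\sqrt{h(1-h)^{j-1}}$ for $j\le R$, and $\lambda_{R+1}=(1-h)^{R/2}\le e^{-L/2}$. Then $\sum_j\lambda_j^2=1$. For steps $\zeta_1,\zeta_2,\ldots\in\R^n$, define
\[
G_j=\sum_{i\le j}\lambda_i\zeta_i,\qquad F_j=\Pr_w\big[\sgn(G_j+(1-h)^{j/2}w)\in\cT\big].
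\]
We have $F_0=\eps_\cT$, and $F_j>0$ always.

\begin{construction}[A pass]
For $j=1,\dots,R$, do the following.
\begin{enumerate}
\item By rejection sampling, draw $N$ copies of $w$ conditioned on $\sgn(G_{j-1}+(1-h)^{(j-1)/2}w)\in\cT$. Their average $\tilde b_j$ estimates their true mean $b_j$. Set the \emph{drift} $d_j=\sqrt h\,\tilde b_j$.
\item Obtain the step $\zeta_j$, and call $\omega_j=\zeta_j-d_j$ the \emph{innovation}.
\end{enumerate}
\end{construction}

We consider two laws for the whole record of a pass, including its rejected samples.
\begin{itemize}
\item Under $P$, each innovation $\omega_j$ is a fresh standard Gaussian vector.
\item Under $Q$, the steps $\zeta_1,\dots,\zeta_{R+1}$ are independent standard Gaussian vectors conditioned on $\sgn(G_{R+1})\in\cT$. The last step is not part of the record.
\end{itemize}
Under $Q$, the first $j$ steps have density $F_j/F_0$ with respect to Gaussian measure. Hence $\Ex_Q[1/F_j]=1/\eps_\cT$, and
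\begin{equation}\label{eq:cost}
\text{under $Q$, a pass makes $RN/\eps_\cT$ queries in expectation.}
\end{equation}
Write $e_d(y)=\exp(\langle d,y\rangle-|d|^2/2)$. After $j$ rounds, the likelihood ratio $dQ/dP$ is the $P$-martingale
\[
M_j=\prod_{i\le j}\rho_i,\qquad\text{where}\qquad\rho_i=\frac{F_i}{F_{i-1}\,e_{d_i}(\zeta_i)} .
\]
Call round $j$ \emph{safe} if $F_{j-1}\ge e^{-L}$ and $|\tilde b_j-b_j|\le L^{-3}$. This is determined before $\zeta_j$ is drawn.

\begin{claim}\label{clm:step}
Conditioned on the record before $\zeta_j$ is drawn, a safe round has $(\Ex_P|\rho_j-1|^L)^{1/L}=O(L^{-6})$.
\end{claim}
\begin{proof}
Drop the index $j$ from $b,\tilde b,d,\zeta,\rho$. Norms and unmarked expectations are with respect to Gaussian measure. Let $\varphi(w)$ be the indicator of the event in Step 1, divided by $F_{j-1}$. Then $F_j/F_{j-1}=U_{\sqrt h}\varphi(\zeta)$. Also $e_d=U_{\sqrt h}e_{\tilde b}$. Thus, with $\psi=\varphi-e_{\tilde b}$,
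\[
\rho-1=U_{\sqrt h}\psi(\zeta)\big/e_d(\zeta).
\]
Jensen's inequality gives $e^{|b|^2}\le\Ex[\varphi(w)e^{\langle b,w\rangle}]\le e^{L+|b|^2/2}$. So $|b|^2\le2L$ and $|\tilde b|^2\le4L$. For $p=1+1/L$ we get $\|\varphi\|_p\le e$ and $\|e_{\tilde b}\|_p=e^{|\tilde b|^2/2L}\le e^2$. Hence $\|\psi\|_p\le11$.

The function $\psi$ has mean zero, and $\psi^{=1}(w)=\langle b-\tilde b,w\rangle$. By \eqref{eq:hyper},
\[
\|U_{\sqrt h}\psi\|_{2L}\le\sqrt{2Lh}\,L^{-3}+11\sum_{k\ge2}(2L^2h)^{k/2}=O(L^{-6}).
\]
Under $P$, the step $\zeta$ has density $e_d$, and $|d|^2\le4L^{-7}$. By Cauchy--Schwarz,
\[
\Ex_P|\rho-1|^L=\Ex\big[e_d^{1-L}|U_{\sqrt h}\psi|^L\big]\le\big(\Ex e_d^{2-2L}\big)^{1/2}\|U_{\sqrt h}\psi\|_{2L}^L\le e^{L^2|d|^2}\|U_{\sqrt h}\psi\|_{2L}^L .
\]
The factor $e^{L^2|d|^2}$ is at most $2$.
\end{proof}

\begin{claim}\label{clm:good}
Let $\cG$ be the event that all rounds are safe and $|M_j-1|\le1/2$ for all $j$. Then $\cG$ has probability $1-O(\delta)$ under both $P$ and $Q$.
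\end{claim}
\begin{proof}
Stop the pass at the first violation. There are three possibilities.

(i) Some $F_j<e^{-L}$, while $|M_j-1|\le1/2$. The density of the steps under $Q$ is then below $e^{-L}/\eps_\cT$, so this has $Q$-probability at most $e^{-L}/\eps_\cT\le\delta$. Its $P$-probability is at most twice as large.

(ii) An estimate $\tilde b_j$ is inaccurate, although $F_{j-1}\ge e^{-L}$. Each coordinate of a conditioned sample satisfies $\Pr[|w_i|>t]\le2e^{L-t^2/2}$, so it is subgaussian with variance proxy $O(L)$. The average of $N$ samples therefore errs by more than $L^{-3}/\sqrt n$ in a given coordinate with probability $e^{-\Omega(L^2)}$. Under either law, the total is $nRe^{-\Omega(L^2)}\le\delta$.

(iii) Some $|M_j-1|>1/2$. Let $\widetilde M$ be the final value of the stopped martingale. Its nonzero increments have the form $M_{j-1}(\rho_j-1)$, with $M_{j-1}\le3/2$ and round $j$ safe. By \eqref{eq:burk} and Claim \ref{clm:step},
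\[
\|\widetilde M-1\|_{L^L(P)}=O(L\sqrt R\,L^{-6})=O(L^{-1/2})\le1/2e .
\]
So this case has $P$-probability at most $e^{-L}$. By Cauchy--Schwarz, its $Q$-probability is at most $\|\widetilde M\|_{L^2(P)}\,e^{-L/2}\le2e^{-L/2}\le\delta$.
\end{proof}

On $\cG$ the two laws are within a factor $2$ of each other. So an event of probability $O(\delta)$ under one of them has probability $O(\delta)$ under the other.

\begin{claim}\label{clm:dist}
Let $X=\sum_{j\le R}\lambda_j\omega_j$. Under both $P$ and $Q$, with probability $1-O(\delta)$ we have $\sgn(G_R)\in\cT$ and $\HD(\sgn G_R,\sgn X)=O(\sqrt{n\Lambda})$. Under $Q$, also $\sgn G_R=\sgn G_{R+1}$ with probability at least $1-\delta$.
\end{claim}
\begin{proof}
For unconditioned Gaussian steps, the last step changes a given sign with probability $\arcsin(\lambda_{R+1})/\pi\le e^{-L/2}$. So under $Q$ it changes some sign with probability at most $ne^{-L/2}/\eps_\cT\le\delta$. This proves the last assertion, and hence the assertion about membership. It remains to bound the distance under $P$.

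Let $Z=\sum_j(\langle d_j,\omega_j\rangle+|d_j|^2/2)$. On $\cG$ we have $e^Z=F_R/(\eps_\cT M_R)\le2/\eps_\cT$. The variable
\[
\exp\Big(-\frac Z2+\frac18\sum_j|d_j|^2\Big)=\prod_je_{-d_j/2}(\omega_j)
\]
has mean $1$. So, with probability $1-O(\delta)$,
\begin{equation}\label{eq:energy}
\sum_j|d_j|^2\le H:=4\ln(2/\eps_\cT)+8\ln(1/\delta)=O(\Lambda).
\end{equation}

Let $d_j^+=\max\{d_j,0\}$ and $d_j^-=\min\{d_j,0\}$, coordinatewise, and put $X^\pm=X+\sum_j\lambda_jd_j^\pm$. Both $X$ and $G_R$ lie coordinatewise between $X^-$ and $X^+$. Writing $\pos$ for the number of positive coordinates, we get
\[
\HD(\sgn G_R,\sgn X)\le\pos(X^+)-\pos(X^-).
\]
Reweight $P$ by $W=\prod_je_{-d_j^+}(\omega_j)$. Each $d_j^+$ is determined before $\omega_j$, so under the new law the vectors $\omega_j+d_j^+$ are independent standard Gaussians. Thus $\pos(X^+)$ becomes $\mathrm{Bin}(n,1/2)$. On the event \eqref{eq:energy} we have $W^{-1}\le e^H\prod_je_{d_j^+}(\omega_j)$, and this product has $P$-mean $1$. Cauchy--Schwarz and Hoeffding's inequality give
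\[
P\big[\,|\pos(X^+)-n/2|>t\text{ and \eqref{eq:energy} holds}\,\big]\le\big(2e^{-2t^2/n}e^H\big)^{1/2}.
\]
This is at most $\delta$ for some $t=O(\sqrt{n\Lambda})$. The same argument applies to $X^-$.
\end{proof}

\subsection{The Complete Algorithm}

\begin{construction}[Reflecting the innovations]
Compute $a$ and $\sigma$ as in Section \ref{sec:cube}.
\begin{enumerate}
\item Draw $w$ and put $G=(\sigma_i|w_i|)_{i\le n}$. Draw standard Gaussian steps $\zeta_1,\dots,\zeta_{R+1}$ conditioned on the linear constraint $G_{R+1}=G$. Run a pass along these steps, and record its innovations $\omega_j$.
\item Run a second pass, with fresh rejection sampling, whose innovations are $-\omega_j$. Let $G_R'$ be its endpoint. Output $a^{\sigma'}$, where $\sigma'=\sgn G'_R$.
\end{enumerate}
Abort if the total number of queries exceeds $RN/(\eps\delta)$.
\end{construction}

\begin{proof}[Proof of the upper bound in Theorem \ref{thm:query}]
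First ignore the abort, and fix $a$ with $\eps_\cT\ge\eps\delta$. Since $\sigma$ is uniform on $\cT$, the first pass has law $Q$. Restricted to $\cG$, the law of its innovations is at most $3/2$ times the standard Gaussian law, which is symmetric. So, restricted to the event that the first pass is in $\cG$, the law of the second pass is at most $\frac32P$.

Therefore, with probability $1-O(\delta)$, both passes lie in $\cG$ and satisfy the conclusions of Claim \ref{clm:dist}. The innovation sums of the two passes are $X$ and $-X$. Thus $\sigma'\in\cT$, and
\[
\HD(-\sigma,\sigma')\le\HD(\sigma,\sgn X)+\HD(\sgn(-X),\sigma')=O(\sqrt{n\Lambda}).
\]

Now let $Y$ be the number of queries made without the abort. Let $\mathcal E$ be the event that $\eps_\cT\ge\eps\delta$ and both passes lie in $\cG$. It fails with probability $O(\delta)$. We have $P\le2Q$ on $\cG$, so \eqref{eq:cost} and \eqref{eq:epsT} give
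\[
\Ex[Y\mathbf 1_{\mathcal E}]\le1/\eps+(1+3)RN\,\Ex[1/\eps_\cT]\le5RN/\eps .
\]
Hence the algorithm aborts with probability $O(\delta)$. Its expected number of queries is at most $5RN/\eps+O(\delta)\cdot RN/(\eps\delta)=O(nL^{18}/\eps)$.
\end{proof}

The other work amounts to $O(n)$ operations per query.

\section{Limits of Adaptive Methods}

The lower bound in Theorem \ref{thm:query} is the case $D=\Theta(\sqrt{n\ln(1/\eps)})$ of the following tradeoff.

\begin{theorem}
There is a constant $c>0$ such that the following holds for large $n$. Let $2^{-n/2}\le\eps\le1/8$ and $\sqrt n\le D\le cn/\ln^2n$. Suppose that, for every $\cS\subseteq\{\pm1\}^n$ of density at least $\eps$, an algorithm maps a uniform $x$ to a point of $\cS$ within Hamming distance $D$ with probability at least $3/4$. Then on some such $\cS$ it makes $\Omega\big(n^2/(\eps D^2\ln^3n)\big)$ queries in expectation.
\end{theorem}
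\begin{proof}
Let $q=cn^2/(\eps D^2\ln^3n)$, and suppose the expected number of queries is always at most $q/100$. After truncation, the algorithm makes at most $q$ queries and succeeds with probability at least $0.74$. We may assume that it never repeats a query, and that its output $y$ always satisfies $\HD(x,y)\le D$.

\emph{The hard instance.} Let $\theta=40\ln n/\sqrt n$. Choose $a\in\{\pm1\}^n$ uniformly. Put each point $z$ in $\cS$ independently with probability
\[
\pi_a(z)=4\eps\min\{1,e^{\theta\langle a,z\rangle}\}.
\]
Given $a$, the density of $\cS$ has mean at least $2\eps$ and variance at most $4\eps2^{-n}$. So it is at least $\eps$ with probability $1-o(1)$, and the algorithm succeeds with probability at least $0.74-o(1)$.

A point with $\langle a,z\rangle\le-\sqrt n/20$ has $\pi_a(z)\le4\eps/n^2$. Since $q\le n/\eps$, with probability $1-o(1)$ no such point of $\cS$ is queried or output. Also, $\langle a,x\rangle\le-\sqrt n/10$ with probability $\Phi(-0.1)-o(1)\geq0.46-o(1)$. We will show that
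\begin{equation}\label{eq:goal}
\Ex|\langle a,y-x\rangle|\le\sqrt n/200 .
\end{equation}
Then $\langle a,y-x\rangle\le\sqrt n/20$ with probability at least $0.9$. So the algorithm fails with probability at least $0.36-o(1)$, a contradiction.

\emph{Each coordinate of $a$ stays hidden.} Let $V$ be the algorithm's view, consisting of $x$, its coins and the answers. Let $a^{\oplus i}$ be $a$ with coordinate $i$ flipped, and put $\ell_i=\ln(\Pr[V\mid a]/\Pr[V\mid a^{\oplus i}])$.

Given $a$ and the past, a query $z$ adds to $\ell_i$ an increment $I$ of the following form. Put $p=\pi_a(z)$ and $p'=\pi_{a^{\oplus i}}(z)$. Then $I=\ln(p/p')$ with probability $p$, and $I=\ln\frac{1-p}{1-p'}$ otherwise. We have $p,p'\le4\eps\le1/2$ and $|\ln(p/p')|\le2\theta$. So the second value has magnitude at most $2|p-p'|\le16\eps\theta$. Therefore $|I|\le2\theta$ and $\Ex I^2\le48\eps\theta^2$.

Since $\Ex e^{-I}=1$, we also have $0\le\Ex I\le\Ex I^2$. For $1\le t\le1/2\theta$, it follows that $\Ex e^{\pm tI}\le\exp(96t^2\eps\theta^2)$. Multiplying over the queries, and summing over $i$ and the two signs, gives
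\begin{equation}\label{eq:max}
\Ex\max_i|\ell_i|\le\frac{\ln(2n)}t+96\,tq\eps\theta^2 .
\end{equation}

\emph{Proof of \eqref{eq:goal}.} The vector $u=y-x$ is determined by $V$, and satisfies $\|u\|_1\le2D$ and $\|u\|_2^2\le4D$. Let $m_i=\Ex[a_i\mid V,(a_j)_{j\ne i}]$ and $\bar m_i=\Ex[m_i\mid V,(a_j)_{j<i}]$. By Bayes' rule, $|m_i|=|\tanh(\ell_i/2)|\le|\ell_i|/2$. Given $V$, the terms $u_i(a_i-\bar m_i)$ are martingale differences with total variance at most $4D$. Also $\Ex|u_i\bar m_i|\le\Ex|u_im_i|$ by Jensen's inequality. Hence
\[
\Ex|\langle a,u\rangle|\le2\sqrt D+D\,\Ex\max_i|\ell_i| .
\]
Apply \eqref{eq:max} with $t=1000D\ln(2n)/\sqrt n$, which lies in $[1,1/2\theta]$ when $c$ is small. The result is
\[
\Ex|\langle a,u\rangle|\le o(\sqrt n)+\sqrt n/1000+O(c\sqrt n).
\]
For small enough $c$ this proves \eqref{eq:goal}.
\end{proof}

\end{document}
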